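\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Exact one-way photon-phonon conversion at the efficiency limit in coupled optomechanical cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-way interface between light and sound must block the reverse signal without losing the forward one. A recent proposal based on two coupled optomechanical cavities reached an isolation ratio of 40~dB but left the efficiency open. We show analytically that the same four modes, with only two signal waveguides, can cancel the reverse conversion exactly. For cavities of equal intrinsic cooperativity $C$, they do so at the efficiency $(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$, which no passive optomechanical network of that cooperativity can exceed. We find all such designs. Their isolation bandwidth can be raised from the mechanical towards the optical linewidth at no cost in efficiency, and the same construction attains the entire optimal trade-off between efficiency and thermal noise. With the unequal couplings and intrinsic losses of the earlier proposal, we obtain exact isolation at 58.6\% efficiency and prove that 59.3\% cannot be exceeded. We also prove that $[C/(C+2)]^2$ is the sharp limit on the transmission of a perfect phonon isolator with any number of modes.
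\end{abstract}

\section{Introduction}

Radiation pressure can convert travelling photons into travelling phonons~\cite{rmp,safavi}, and a converter that works in one direction only also protects its source. Travelling-wave resonators obtain directionality from phase matching~\cite{hafezi,dong}. Standing-wave cavities instead rely on interference around a loop that carries a synthetic flux and contains loss~\cite{metelmann,xuli}. This mechanism has been demonstrated with optical and microwave photons~\cite{fang,peterson} and with photon-phonon routing~\cite{shen}, and conditions for exact cancellation are known for several geometries~\cite{shen,miri,tian}. Two studies treat conversion in the two-cavity plaquette of Ref.~\cite{fang}. Tang and Xu~\cite{tang} designed a router that, without intrinsic loss, sends about half of an optical input into each of two mechanical waveguides. Its conversion isolation drops to about 9.4~dB when the intrinsic and external optical rates are equal. Mishra and Kumar~\cite{mishra} included intrinsic loss and reported ratios of 60~dB for phonon transport and 40~dB for conversion, without giving efficiencies. To our knowledge, the largest efficiency compatible with exact isolation in the lossy plaquette has not been determined.

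Here we solve this problem for cavities of equal cooperativity and bracket the answer for unequal ones. We derive limits on phonon isolation, conversion efficiency and noise that hold for networks of any size, and then give closed-form plaquette designs that meet them. Two ingredients are borrowed. The efficiency ceiling without an isolation requirement is familiar from wireless power transfer~\cite{kurs,wiedmann}. An ideal phase-matched resonator, which acts as a two-mode converter, can reach it, and our result is that four standing-wave modes with two signal ports reach it while isolating exactly. Our phonon bound follows the tradition of embedding-independent figures of merit~\cite{mason,schaug}. It uses the Schwarz--Pick lemma, as Refs.~\cite{nadarloo1,nadarloo2} do for tunable devices. The new step is to confine the response of an arbitrary pumped network to a single disc fixed by its cooperativity.

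\section{Theory}

Each cavity $j=L,R$ holds an optical mode $a_j$ and a mechanical mode $b_j$. For red-detuned pumps we use the linearized rotating-wave Hamiltonian of Refs.~\cite{fang,tang,mishra},
\begin{equation}
\begin{aligned}
H={}&\sum_{j}\Big[-\Delta_j a_j^\dagger a_j+\omega_{mj}b_j^\dagger b_j+G_j\big(e^{i\phi_j}a_jb_j^\dagger+\mathrm{h.c.}\big)\Big]\\
&+J(a_L^\dagger a_R+\mathrm{h.c.})+V(b_L^\dagger b_R+\mathrm{h.c.}),
\end{aligned}
\end{equation}
with flux $\phi=\phi_L-\phi_R$. The signs of $J$ and $V$ are absorbed into $\phi$. The intrinsic decay rates are $\kappa_{ij},\gamma_{ij}$ and the external ones are $\kappa_{ej},\gamma_{ej}$. A coupler that only delivers a pump is counted in $\kappa_{ij}$. We regard $G_j$, $\kappa_{ij}$ and $\gamma_{ij}$ as given and everything else as adjustable. At signal frequency $\omega$, measured from the pump for photons, we define
\begin{equation}
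\begin{gathered}
C_j=c_j^2=\frac{4G_j^2}{\kappa_{ij}\gamma_{ij}},\qquad
\tilde J=\frac{2J}{\sqrt{\kappa_{iL}\kappa_{iR}}},\qquad
\tilde V=\frac{2V}{\sqrt{\gamma_{iL}\gamma_{iR}}},\\
e_{aj}=\frac{\kappa_{ej}}{\kappa_{ij}},\quad
e_{bj}=\frac{\gamma_{ej}}{\gamma_{ij}},\quad
\delta_{aj}=-\frac{2(\omega+\Delta_j)}{\kappa_{ij}},\quad
\delta_{bj}=\frac{2(\omega_{mj}-\omega)}{\gamma_{ij}}.
\end{gathered}
\end{equation}
The scattering matrix is then [Appendix~\ref{A}]
\begin{equation}
S=1-2E^{T}m^{-1}E,\qquad
m=\begin{bmatrix}1+E_aE_a^T+iX_a& ic^\dagger\\ ic&1+E_bE_b^T+iX_b\end{bmatrix},
\label{eq:S}
\end{equation}
where $E=\mathrm{diag}(E_a,E_b)$. For the plaquette, $c=\mathrm{diag}(c_je^{i\phi_j})$, $E_a=\mathrm{diag}(\sqrt{e_{aj}})$ and $E_b=\mathrm{diag}(\sqrt{e_{bj}})$. The matrix $X_a$ ($X_b$) has $\delta_{aj}$ ($\delta_{bj}$) on the diagonal and $\tilde J$ ($\tilde V$) off it.

By a \emph{network} we mean Eq.~\eqref{eq:S} with any finite numbers of modes and ports, any real $E_a,E_b$, any real symmetric $X_a,X_b$ and any complex $c\ne0$. Its cooperativity $C$ is the square of the largest singular value of $c$, so that $C=\max(C_L,C_R)$ for the plaquette. Throughout,
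\begin{equation}
s=\sqrt{1+C}.
\end{equation}

For two channels given by unit vectors $u_1,u_2$ in port space, the forward and backward amplitudes are $t_f=u_2^TSu_1$ and $t_b=u_1^TSu_2$. The efficiencies, counted in quanta, are $T_{f,b}=|t_{f,b}|^2$. The isolation is $10\log_{10}(T_f/T_b)$, and we call it \emph{exact} if $T_b=0<T_f$.

This definition compares a process with its own reverse~\cite{jalas}, for example $a_L\to b_R$ with $b_R\to a_L$. Reversing all pump phases transposes $S$. For $\phi=n\pi$, a common rephasing of the mechanical modes makes $S$ symmetric, so $T_f=T_b$. The conversion ratio of Ref.~\cite{mishra} compares $a_L\to b_R$ with a different process, $a_R\to b_L$, which is why it can differ from unity at zero flux. We show that either ratio can be made infinite at optimal efficiency.

\section{Results and Discussion}

All results are exact within Eq.~\eqref{eq:S}, and all quoted numbers are evaluations of closed formulas. The examples use the couplings and intrinsic rates of Ref.~\cite{mishra}, listed in the upper part of Table~\ref{tab}. They correspond to $C_L=15.02$ and $C_R=10.33$.

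\begin{table}[ht]
\centering
\caption{Given parameters and the one-way converter obtained from Eqs.~\eqref{eq:design} and \eqref{eq:iso} with $\rho=0.766$ and $\beta=50$, for which $\alpha=0.0785$ and $w=0.3503$.}
\label{tab}
\begin{tabular}{lcc}
\toprule
Description & Parameter & Value\\
\midrule
Optomechanical couplings & $G_{L(R)}/2\pi$ & 33 (31) MHz\\
Intrinsic optical rates & $\kappa_{iL(R)}/2\pi$ & 290 (310) MHz\\
Intrinsic mechanical rates & $\gamma_{iL(R)}/2\pi$ & 1.0 (1.2) MHz\\
\midrule
Photon and phonon hopping & $J/2\pi$, $V/2\pi$ & 307.3 MHz, 46.42 MHz\\
Synthetic flux & $\phi$ & $-0.4814\pi$\\
Signal ports & $\kappa_{eL}/2\pi$, $\gamma_{eR}/2\pi$ & 1503 MHz, 17.74 MHz\\
Optical offsets & $-(\omega+\Delta_{L(R)})/2\pi$ & 3.99 (12.17) MHz\\
Mechanical offsets & $(\omega_{mL(R)}-\omega)/2\pi$ & $-25.00$ ($-85.65$) MHz\\
\midrule
Forward and backward efficiency & $T_f$, $T_b$ & 0.586, 0\\
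\bottomrule
\end{tabular}
\end{table}

\subsection{Optimal nonreciprocal phonon transport}

For two mechanical channels of any network [Appendix~\ref{A}],
\begin{equation}
|t_f-t_b|\le\frac{C}{C+2}\,\big|1-t_ft_b^*\big| .
\label{eq:phbound}
\end{equation}
Exact isolation therefore requires
\begin{equation}
T_f\le\Big(\frac{C}{C+2}\Big)^2 .
\label{eq:phmax}
\end{equation}
The same holds for two optical channels. This value is the transmission of the critically coupled ring isolator~\cite{hafezi}. Equation~\eqref{eq:phbound} shows that no cascade, lattice or arrangement of auxiliary ports improves on it at the same $C$.

The plaquette approaches the limit. Let $C_L=C_R=C$, write $D=1+4\tilde J^2$, and choose for both $j$
\begin{equation}
\begin{gathered}
e_{aj}=0,\qquad \delta_{aj}=-\tilde J,\qquad e_{bj}=1+\frac{C(1+2\tilde J^2)}{D},\qquad \delta_{bj}=-\frac{C\tilde J}{D},\\
\tilde V=C\tilde J/\sqrt D,\qquad \phi=-\arctan(2\tilde J).
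\end{gathered}
\label{eq:phdesign}
\end{equation}
Then $b_R\to b_L$ vanishes, while $b_L\to b_R$ has [Appendix~\ref{B}]
\begin{equation}
T_f=\Big[\frac{C+2}{C}+\frac{1+C}{2C\tilde J^2}\Big]^{-2}.
\label{eq:phT}
\end{equation}
The isolation is thus infinite for every $\tilde J>0$, and $T_f$ tends to the bound \eqref{eq:phmax} as $\tilde J$ grows. With both cavities at $C=10.33$ and $\tilde J=4$ ($J/2\pi=0.60$~GHz, $V/2\pi=2.8$~MHz), the transmission is 66.3\%, against a limit of 70.2\%.

\subsection{Optimal nonreciprocal photon-to-phonon conversion}

Conversion in any network, isolating or not, obeys [Appendix~\ref{A}]
\begin{equation}
T_f\le T_*(C)=\frac{s-1}{s+1}.
\label{eq:Tstar}
\end{equation}
In the plaquette, equality requires the same ratio $\rho$ of mechanical to optical amplitude in both cavities. We impose this property on the forward field and use the remaining freedom to cancel the backward signal.

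Take $0<\rho<\min(c_L,c_R)$, a weight $w>0$ and real numbers $\alpha,\beta$. With $p_j=1+c_j\rho$ and $q_j=c_j/\rho-1$, set
\begin{equation}
\begin{gathered}
\tilde J=\sqrt w\,|p_R+i\alpha|,\qquad \tilde V=\frac{|q_L+i\beta|}{\sqrt w},\qquad
\phi=-\arg\big[(p_R+i\alpha)(q_L+i\beta)\big],\\
\delta_{aL}=w\alpha,\qquad \delta_{aR}=\alpha,\qquad \delta_{bL}=-\beta,\qquad \delta_{bR}=-\beta/w,\\
e_{aL}=p_L+wp_R,\qquad e_{bR}=q_R+q_L/w,\qquad e_{aR}=e_{bL}=0 .
\end{gathered}
\label{eq:design}
\end{equation}
A photon entering $a_L$ is then not reflected, and it leaves $b_R$ as a phonon with probability [Appendix~\ref{B}]
\begin{equation}
T_f=\frac{\rho(\bar c-\rho)}{1+\bar c\rho},\qquad \bar c=\frac{c_L+wc_R}{1+w}.
\label{eq:Tf}
\end{equation}
The reverse process vanishes if and only if
\begin{equation}
(1+i\alpha)(p_R+i\alpha)(1+i\beta)(q_L+i\beta)=-w\,\frac{c_R}{c_L}\,(p_R^2+\alpha^2)(1+\beta^2).
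\label{eq:iso}
\end{equation}
For every $\rho$ and every $\beta>0$, the phase of this equation fixes a unique $\alpha>0$, and its modulus then fixes $w$.

\paragraph{Equal cooperativities.}
If $C_L=C_R$, Eq.~\eqref{eq:Tf} does not depend on $w$, $\alpha$ or $\beta$, so isolation costs no efficiency. The choice $\rho=\sqrt C/(1+s)$ gives $p_j=q_j=s$, and Eq.~\eqref{eq:iso} reduces to our main result:
\begin{equation}
\boxed{\;\alpha\beta=s,\quad \tilde J^2=s(1+\alpha^2),\quad \tilde V^2=s(1+\beta^2)
\quad\Longrightarrow\quad T_b=0,\quad T_f=T_*(C).\;}
\label{eq:main}
\end{equation}
The other parameters follow from Eq.~\eqref{eq:design} with $w=s(1+\alpha^2)/(s^2+\alpha^2)$. This one-parameter family exists for every $C>0$, and all its parameters are finite. It contains every equal-cooperativity plaquette that converts $a_L\to b_R$ with $T_f=T_*$ and $T_b=0$. No third waveguide is needed, because the intrinsic loss absorbs the backward signal. The efficiency exceeds $1/2$ precisely when $C>8$.

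Both cavities take part in the forward conversion. At the operating point of Ref.~\cite{tang}, by contrast, the second optical mode is dark and the phonon is shared equally between the cavities. Any design with those two features obeys $T_f\le T_*(C/2)$, even if both mechanical outputs are collected [Appendix~\ref{A}]. It thus needs at least twice the cooperativity to match Eq.~\eqref{eq:main}.

The same construction can be used to cancel $a_R\to b_L$ instead. Keeping $\rho=\sqrt C/(1+s)$ and taking
\begin{equation}
w=1,\qquad \alpha=\beta=\sqrt{s(2s+1)}
\label{eq:MK}
\end{equation}
makes the ratio defined in Ref.~\cite{mishra} infinite, again with $T_f=T_*$.

\paragraph{Unequal cooperativities.}
Let $C'=\min(C_L,C_R)$. Exact isolation between any optical and any mechanical channel of the plaquette implies [Appendix~\ref{A}]
\begin{equation}
T_f\le\frac{T_*}{1+\mu/C'},\qquad
\mu=\frac12\Big[1+T_*-\sqrt{(1-T_*)^2+4T_*C'/C}\,\Big],
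\label{eq:unequal}
\end{equation}
where $T_*=T_*(C)$. Since $\mu>0$ for $C'<C$, exact isolation is compatible with $T_*(C)$ if and only if $C_L=C_R$.

For the given parameters of Table~\ref{tab}, $T_*=60.0\%$ and Eq.~\eqref{eq:unequal} gives 59.3\%. The tabulated design reaches 58.6\%. This figure assumes a weak pump coupler on the right cavity. If the full 0.44~GHz coupler of Ref.~\cite{mishra} is kept and counted as loss, then $C_R=4.27$, and $\rho=0.73$, $\beta=50$ still give exact isolation at 53.0\%.

For comparison, we estimate the efficiency at the 40~dB point of Ref.~\cite{mishra}. That work does not list $V$. The denominator of its ratio vanishes at the stated $\omega/2\pi\approx5.9$~GHz and $\phi\approx1.42\pi$ when $V/2\pi\approx27$~MHz. With this inferred value, Eq.~\eqref{eq:cof} gives $T_f\approx3\times10^{-4}$.

\paragraph{Bandwidth.}
Let the signal be detuned by $\Omega$ from the design frequency. Every solution of Eqs.~\eqref{eq:design} and \eqref{eq:iso} satisfies [Appendix~\ref{B}]
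\begin{equation}
\frac{T_b}{T_f}=\frac{\Omega^2}{|\Omega-z_0|^2},\qquad
|z_0|=W=|\sin\phi|\;\bigg|\frac{e^{i\phi}}{\gamma_{iL}\sqrt{1+\beta^2}}+\frac{1}{\kappa_{iR}\sqrt{1+\alpha^2}}\bigg|^{-1},
\label{eq:band}
\end{equation}
with a complex constant $z_0$. For $\epsilon<1$, it follows that $T_b/T_f\le\epsilon^2$ on an interval of width at least $2\epsilon W$.

As $\beta\to\infty$ we have $\alpha\to0$, $\phi\to-\pi/2$ and $W\to\kappa_{iR}$. Along the family \eqref{eq:main}, $W$ can therefore be raised from the scale of the mechanical linewidth to that of the optical one while $T_f$ stays at $T_*$. In practice $\beta$ is limited by the requirement $V\ll\omega_{mj}$. The design of Table~\ref{tab} has $W/2\pi\approx49$~MHz. Its efficiency falls to about half at $|\Omega|/2\pi=4$~MHz, and its isolation exceeds 20~dB throughout this band.

\subsection{Optimal nonreciprocal phonon-to-photon conversion and noise}

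Reversing the pump phases transposes $S$. It turns each design above into a one-way phonon-to-photon converter with the same efficiency and bandwidth.

Let the intrinsic baths of the input and output species have thermal occupations $n_1$ and $n_2$, with all unused inputs in vacuum. The thermal noise referred to the input~\cite{zeuthen} has the form $n_{\rm add}=N_1n_1+N_2n_2$. Every network with $T_f>0$ obeys [Appendix~\ref{A}]
\begin{equation}
N_2\ge\frac{(1+N_1)^2}{CN_1},\qquad \frac1{T_f}\ge1+N_1+N_2 .
\label{eq:noise}
\end{equation}
For $C_L=C_R$, the phase-reversed design of Eqs.~\eqref{eq:design} and \eqref{eq:iso} attains equality in both relations, with
\begin{equation}
N_1=\frac{\rho}{\sqrt C-\rho}.
\label{eq:N1}
\end{equation}
This takes every positive value as $\rho$ ranges over $(0,\sqrt C)$. Hence, for any network of cooperativity $C$, there is an exactly isolating plaquette of the same cooperativity that is at least as efficient and adds no more noise, whatever $n_1$ and $n_2$ are. The same is true for photon-to-phonon conversion, because the relabelling $a_L\leftrightarrow b_R$, $a_R\leftrightarrow b_L$ preserves the form of the dimensionless plaquette equations.

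The source is also shielded from thermal phonons. In the photon-to-phonon design, a mechanical intrinsic bath of occupation $n_m$ sends
\begin{equation}
n_{\rm back}=\frac{C_L}{e_{aL}(1+\beta^2)}\,n_m
\label{eq:back}
\end{equation}
quanta per mode out of the optical port at the design frequency. For Table~\ref{tab} this is $1.2\times10^{-3}\,n_m$.

\section{Conclusion}

Two coupled optomechanical cavities of equal cooperativity can isolate exactly while matching the best efficiency and noise of any passive network of that cooperativity. The designs of maximal efficiency form a one-parameter family, and the free parameter sets the isolation bandwidth. For phonon transport, exact isolation limits the transmission of every network to $[C/(C+2)]^2$, and the plaquette approaches this value. For unequal cooperativities we have not found the exact optimum, although our upper and lower bounds differ by less than one percentage point for the parameters of Table~\ref{tab}. The results rest on the linearized rotating-wave model. Counter-rotating terms, parametric gain and pump-dependent heating lie outside it.

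\appendix
\numberwithin{equation}{section}

\section{Derivation of the general limits}\label{A}

\paragraph{Scattering matrix and power balance.}
Let $h$ be the single-particle matrix of $H$, and let $\Gamma_i,\Gamma_e$ be the diagonal matrices of intrinsic and external rates. The frequency-domain Langevin equations for the mode vector $O$ are
\[
\big[\tfrac12(\Gamma_i+\Gamma_e)+i(h-\omega)\big]O=\Gamma_e^{1/2}u+\Gamma_i^{1/2}\xi,\qquad u_{\rm out}=u-\Gamma_e^{1/2}O,
\]
where $u$ and $\xi$ are the port and intrinsic-bath inputs. Put $\psi=\Gamma_i^{1/2}O=(x,y)$, with optical part $x$ and mechanical part $y$. Then
\begin{equation}
m\psi=2Eu+2\xi,\qquad u_{\rm out}=u-E^T\psi ,
\label{eq:io}
\end{equation}
which gives Eq.~\eqref{eq:S}. For every network the Hermitian part of $m$ is at least $1$, so $m$ is invertible.

Set $\xi=0$, multiply the optical rows by $x^\dagger$ and the mechanical rows by $y^\dagger$, and take real parts. With $F=\mathrm{Im}(y^\dagger cx)$,
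\begin{equation}
|u_a|^2-|u_{a,\rm out}|^2=|x|^2+F,\qquad |u_b|^2-|u_{b,\rm out}|^2=|y|^2-F .
\label{eq:bal}
\end{equation}
Thus $|x|^2$ and $|y|^2$ are the absorbed fluxes, and $F$ is the flux converted from light to sound.

\paragraph{Efficiency and noise.}
Suppose a unit optical input delivers a flux $T>0$ to a mechanical channel. Equation~\eqref{eq:bal} and the Cauchy--Schwarz inequality give
\begin{equation}
T+|y|^2\le F\le\sqrt C\,|x||y|,\qquad F+|x|^2\le1 .
\label{eq:chain}
\end{equation}
In terms of $\nu_1=|y|^2/T$ and $\nu_2=|x|^2/T$, this implies
\begin{equation}
(1+\nu_1)^2\le C\nu_1\nu_2,\qquad 1/T\ge1+\nu_1+\nu_2 .
\label{eq:nu}
\end{equation}
Eliminating $\nu_2$,
\begin{equation}
\frac1T\ge1+\frac2C+\frac{s^2\nu_1+1/\nu_1}{C}\ge\frac{C+2+2s}{C}=\frac{s+1}{s-1}.
\label{eq:amgm}
\end{equation}
The last inequality is strict unless $\nu_1=1/s$. This proves Eq.~\eqref{eq:Tstar}. For a mechanical input, exchange $x$ and $y$. If $x_R=0$ and $|y_L|=|y_R|$ in the plaquette, then $F\le\sqrt{C/2}\,|x||y|$, and the same steps give $T\le T_*(C/2)$.

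By Eq.~\eqref{eq:io}, the intrinsic noise in output channel $u_2$ is $-\tilde\psi^T\xi$, where $\tilde\psi=2(m^T)^{-1}Eu_2$. This vector is the field of the transposed network driven from channel 2. That network has the same $C$ and transmits $T_f$ into channel 1. Its quantities $\nu_1$ and $\nu_2$, which refer to the undriven and the driven species, are therefore exactly $N_1$ and $N_2$. Equation~\eqref{eq:nu} becomes Eq.~\eqref{eq:noise}.

\paragraph{Phonon isolation.}
Let $A=1+E_aE_a^T+iX_a$. Eliminating the optical modes gives the mechanical block of $S$,
\begin{equation}
S_b[Y]=1-2E_b^T\big(Y+E_bE_b^T+iX_b\big)^{-1}E_b,\qquad Y=1+\Sigma,\quad \Sigma=cA^{-1}c^\dagger .
\end{equation}
For any vector $f$, put $v=A^{-1}c^\dagger f$. Then $\mathrm{Re}\,f^\dagger\Sigma f=\mathrm{Re}\,v^\dagger A^\dagger v\ge|v|^2$ and $|\Sigma f|^2=|cv|^2\le C|v|^2$. Consequently
\begin{equation}
(s+1)^2|(Y-s)f|^2-(s-1)^2|(Y+s)f|^2=4s\big(|\Sigma f|^2-C\,\mathrm{Re}\,f^\dagger\Sigma f\big)\le0 .
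\end{equation}
Hence $K=(Y-s)(Y+s)^{-1}$ has norm at most $k=(s-1)/(s+1)$. For complex $|z|<1$ define
\begin{equation}
Y(z)=s\,(1+zK/k)(1-zK/k)^{-1},
\end{equation}
so that $Y(0)=s$ and $Y(k)=Y$. Writing $f=(1-zK/k)g$ shows that
\[
\mathrm{Re}\,f^\dagger Y(z)f=s\big(|g|^2-|zKg/k|^2\big)>0\qquad(f\ne0).
\]
Therefore $S_b[Y(z)]$ is holomorphic in $z$. It is also a contraction, since the calculation behind Eq.~\eqref{eq:bal} gives $|u|^2-|S_bu|^2=\mathrm{Re}\,y^\dagger Y(z)y$.

The amplitudes $t_f(z)$ and $t_b(z)$ are thus holomorphic and bounded by one. They share a value $t_0$ at $z=0$, because $S_b[s]$ is symmetric. If either reaches modulus one, the maximum principle makes both constant and equal, and Eq.~\eqref{eq:phbound} holds trivially.

Otherwise, let $d(a,b)=|a-b|/|1-ab^*|$. This quantity is invariant under M\"obius automorphisms of the unit disc. The Schwarz--Pick lemma states that a holomorphic self-map $t$ of the disc satisfies $d(t(z),t(0))\le|z|$. After an automorphism that sends $t_0$ to $0$, the physical amplitudes $t_f(k)$ and $t_b(k)$ therefore become points $a,b$ with $|a|,|b|\le k$. Then
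\[
1-d(a,b)^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-ab^*|^2}\ge\Big(\frac{1-k^2}{1+k^2}\Big)^2 .
\]
This gives $d\le2k/(1+k^2)=C/(C+2)$, which is Eq.~\eqref{eq:phbound}.

\paragraph{Unequal cooperativities.}
Let $\psi=2m^{-1}Eu_1$ and $\psi'=2m^{-1}Eu_2$ be the forward and backward fields, with $u_1$ optical. The opposite direction follows by transposition. The identity $m^{-1}-(m^T)^{-1}=(m^T)^{-1}(m^T-m)m^{-1}$ gives
\begin{equation}
t_f-t_b=\tfrac12\,\psi'^{\,T}(m-m^T)\psi .
\end{equation}
Rephase all mechanical amplitudes so that the coupling of the stronger cavity is real. Then $m-m^T$ acts only on the weaker cavity $l$, and
\[
|t_f-t_b|=\sqrt{C'}\,|\sin\phi|\,|x_l'y_l-y_l'x_l| .
\]
Since $|\psi'|\le1$ by Eq.~\eqref{eq:bal}, exact isolation forces $|x_l|^2+|y_l|^2\ge T_f/C'$.

Next, $T_f\le F-|y|^2$ and $1\ge F+|x|^2$, while $F\le\sum_jc_j|x_j||y_j|$ and $(1-T_*)\sqrt C=2\sqrt{T_*}$. Together these give
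\begin{equation}
T_*-T_f\ge\sum_j\Big[T_*|x_j|^2+|y_j|^2-2\sqrt{T_*C_j/C}\,|x_j||y_j|\Big].
\end{equation}
The term of the stronger cavity is a perfect square. The other term is a quadratic form whose smallest eigenvalue is $\mu$. Hence $T_*-T_f\ge\mu T_f/C'$, which is Eq.~\eqref{eq:unequal}.

\section{Derivation of the optimal designs}\label{B}

We order the modes as $(a_L,a_R,b_L,b_R)$.

\paragraph{Phonon transport.}
With Eq.~\eqref{eq:phdesign}, $A$ has eigenvalues $1$ and $1-2i\tilde J$ on the symmetric and antisymmetric vectors. The diagonal and off-diagonal entries of $A^{-1}$ are therefore
\[
Z_d=\frac{1+2\tilde J^2+i\tilde J}{D},\qquad Z_o=\frac{\tilde J(2\tilde J-i)}{D}.
\]
Both diagonal entries of $Y+E_bE_b^T+iX_b$ equal $1+CZ_d+e_{bj}+i\delta_{bj}=2e_{bj}$. The upper off-diagonal entry is $i\tilde V+Ce^{i\phi}Z_o$, which vanishes because $e^{i\phi}=(1-2i\tilde J)/\sqrt D$. The lower one is $i\tilde V+Ce^{-i\phi}Z_o=-2iCZ_o\sin\phi$, of modulus $4C\tilde J^2/D$. Inverting this triangular matrix gives $t_b=0$ and $|t_f|=2C\tilde J^2/(De_{bj})$, which is Eq.~\eqref{eq:phT}.

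\paragraph{Forward conversion.}
Drive $a_L$ with unit amplitude, with $e_{aR}=e_{bL}=0$, $\delta_{aR}=\alpha$ and $\delta_{bL}=-\beta$. Insert
\begin{equation}
y_j=-i\rho\,e^{i\phi_j}x_j
\label{eq:ansatz}
\end{equation}
into Eq.~\eqref{eq:io}. The four rows become
\begin{equation}
\begin{aligned}
(e_{aL}+p_L+i\delta_{aL})x_L+i\tilde Jx_R&=2\sqrt{e_{aL}},\\
(p_R+i\alpha)x_R&=-i\tilde Jx_L,\\
(q_L+i\beta)y_L&=i\tilde Vy_R,\\
(e_{bR}-q_R+i\delta_{bR})y_R&=-i\tilde Vy_L .
\end{aligned}
\label{eq:rows}
\end{equation}
Equation~\eqref{eq:ansatz} demands $y_R/y_L=e^{-i\phi}x_R/x_L$. The two middle rows agree with this precisely when
\begin{equation}
\tilde J\tilde Ve^{-i\phi}=(p_R+i\alpha)(q_L+i\beta).
\label{eq:loop}
\end{equation}
With $w=|x_R/x_L|^2$, this is the first line of Eq.~\eqref{eq:design}.

The middle rows also give $i\tilde Jx_R=w(p_R-i\alpha)x_L$ and $-i\tilde Vy_L=(q_L-i\beta)y_R/w$. The last row then holds precisely for the stated $e_{bR}$ and $\delta_{bR}$. The first row gives $\sqrt{e_{aL}}\,x_L=1$, meaning zero reflection, precisely for the stated $e_{aL}$ and $\delta_{aL}$. Since $m$ is invertible, this field is the unique solution. Finally,
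\[
T_f=e_{bR}|y_R|^2=\rho^2\,\frac{q_L+wq_R}{p_L+wp_R},
\]
which is Eq.~\eqref{eq:Tf}.

For $C_L=C_R$, this field makes every inequality in Eq.~\eqref{eq:chain} an equality, and $|y|^2=\rho^2/(1+\sqrt C\rho)$. It is also the field $\tilde\psi$ of the phase-reversed converter. This proves equality in Eq.~\eqref{eq:noise}, together with Eq.~\eqref{eq:N1}.

\paragraph{Backward conversion.}
For arbitrary plaquette parameters, Cramer's rule gives
\begin{equation}
|t_{f,b}|=\frac{2\sqrt{e_{aL}e_{bR}}}{|\det m|}\,\Big|\tilde Jc_R\,e^{\mp i\phi}m_{33}+\tilde Vc_L\,m_{22}\Big| ,
\label{eq:cof}
\end{equation}
with the upper sign for $t_f$. In our design $m_{22}=1+i\alpha$ and $m_{33}=1-i\beta$. Eliminating $e^{i\phi}$ with Eq.~\eqref{eq:loop} turns $t_b=0$ into Eq.~\eqref{eq:iso}. For $\beta>0$, the phase of that equation reads
\begin{equation}
\arctan\alpha+\arctan(\alpha/p_R)=\pi-\arctan\beta-\arctan(\beta/q_L).
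\end{equation}
The right side lies in $(0,\pi)$, and the left side increases from $0$ to $\pi$ for $\alpha>0$. A unique solution therefore exists, and it tends to zero as $\beta\to\infty$.

For $p_R=q_L=s$, the left side of Eq.~\eqref{eq:iso} factorizes as
\[
\big[s-\alpha\beta+i(\beta+s\alpha)\big]\big[s-\alpha\beta+i(\alpha+s\beta)\big].
\]
Its imaginary part is $(1+s)(s-\alpha\beta)(\alpha+\beta)$. If $\alpha+\beta=0$ the product is positive, which is excluded. Hence $\alpha\beta=s$, and the product equals $-s(1+\alpha^2)(1+\beta^2)$. This gives $\tilde J^2=s(1+\alpha^2)$, and Eq.~\eqref{eq:loop} then gives $\tilde V^2=s(1+\beta^2)$.

\paragraph{Completeness.}
Let $C_L=C_R$, allow all four ports, and suppose that $a_L\to b_R$ has $T_f=T_*$. All inequalities in Eqs.~\eqref{eq:chain} and \eqref{eq:amgm} are then equalities, so no flux is reflected or leaves through another port. Because $c/\sqrt C$ is unitary, equality in the Cauchy--Schwarz step forces Eq.~\eqref{eq:ansatz}. The condition $\nu_1=1/s$ forces $\rho=\sqrt C/(1+s)$.

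Zero reflection implies $x_L\neq0$, and $T_f>0$ implies $y_R\neq0$. By Eq.~\eqref{eq:ansatz} all four amplitudes are nonzero, so $e_{aR}=e_{bL}=0$. Equations~\eqref{eq:rows} now force Eq.~\eqref{eq:design}, and $T_b=0$ forces the family \eqref{eq:main}.

\paragraph{The ratio of Ref.~\cite{mishra}.}
This ratio is proportional to $|(m^{-1})_{41}/(m^{-1})_{32}|^2$, and Cramer's rule gives
\[
(m^{-1})_{32}\propto\tilde Jc_Le^{i\phi}m_{44}+\tilde Vc_Rm_{11}.
\]
For $p_j=q_j=s$, $w=1$ and $\alpha=\beta$, we have $\tilde J=\tilde V$, $m_{11}=m_{44}^*=1+2s+i\alpha$ and $e^{i\phi}=(s-i\alpha)/(s+i\alpha)$. The element vanishes when $\mathrm{Re}[(s+i\alpha)(1+2s+i\alpha)]=0$, which gives Eq.~\eqref{eq:MK}.

\paragraph{Bandwidth.}
A detuning $\Omega$ adds $-2i\Omega/\kappa_{iR}$ to $m_{22}$ and $-2i\Omega/\gamma_{iL}$ to $m_{33}$. Both numerators in Eq.~\eqref{eq:cof} are thus linear in $\Omega$. Exact isolation at $\Omega=0$ implies
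\[
\tilde Jc_R\sqrt{1+\beta^2}=\tilde Vc_L\sqrt{1+\alpha^2}\equiv P .
\]
At $\Omega=0$ the backward numerator vanishes and the forward one has modulus $2P|\sin\phi|$. Both slopes have modulus $2P|\sin\phi|/W$. Their quotient gives Eq.~\eqref{eq:band}.

The condition $T_b/T_f\le\epsilon^2$ reads
\[
(1-\epsilon^2)\Omega^2+2\epsilon^2\Omega\,\mathrm{Re}\,z_0-\epsilon^2W^2\le0 .
\]
The two roots of this quadratic are separated by at least $2\epsilon W/\sqrt{1-\epsilon^2}$.

\paragraph{Backward noise.}
The noise leaving the optical port is weighted by the field $(\tilde x,\tilde y)$ of the transposed device driven at that port. Transposition preserves the zero reflection, so $|\tilde x_L|^2=1/e_{aL}$. Exact isolation gives $\tilde y_R=0$. The $b_L$ row of Eq.~\eqref{eq:io} then gives $|\tilde y_L|^2=C_L|\tilde x_L|^2/(1+\beta^2)$, which proves Eq.~\eqref{eq:back}.

\end{document}
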